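\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\B{\mathcal B}\def\C{\mathcal C}\def\E{\mathcal E}\def\G{\mathcal G}
\def\M{\mathcal M}\def\N{\mathcal N}\def\O{\mathcal O}\def\P{\mathcal P}
\def\R{\mathcal R}\def\T{\mathcal T}\def\UU{\mathcal U}\def\LL{\mathbb L}
\def\Ty{\mathrm{Ty}}\def\Tm{\mathrm{Tm}}\def\Ne{\mathrm{Ne}}\def\Nf{\mathrm{Nf}}
\def\Env{\mathrm{Env}}\def\nf{\mathrm{nf}}\def\col{\mathrm{col}}
\def\p{\mathsf p}\def\q{\mathsf q}\def\e{\mathsf e}\def\ie{\mathsf i}\def\y{\mathsf y}
\def\rr{\mathsf r}\def\uu{\mathsf u}\def\tk{\mathsf t}\def\U{\mathsf U}
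\def\lam{\mathsf{lam}}\def\app{\mathsf{app}}\def\shut{\mathsf{shut}}\def\open{\mathsf{open}}
\def\con{\mathsf{con}}\def\elet{\mathsf{let}}\def\up{\mathsf{up}}\def\Id{\mathsf{Id}}
\def\old{\mathsf{old}}\def\new{\mathsf{new}}\def\two{\mathbf 2}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bC{\mathbf C}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bd{\mathbf d}\def\bG{\mathbf\Gamma}
\def\rfl{{\uparrow}}\def\rfy{{\downarrow}}
\newcommand{\ext}[1]{\mathbin{\triangleright^{#1}}}
\newcommand{\val}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\md}[2]{\langle #1\mid #2\rangle}

\title{Substructural Multimodal Dependent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the context locks of Multimodal Type Theory (MTT) can also express substructural connectives, once locks are allowed to depend on judgmental data bound in the context.
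We formulate a dependent type theory with such locks and prove normalization for all of its instances.
From any 2-category $\M$ and any multicategory $\O$ we construct an instance that has modalities for the morphisms of $\M$, and tensor products and internal homs for the operations of $\O$.
We interpret it in presheaves over any $\M$-shaped diagram of multicategories over $\O$.
This answers a question of Shulman.
In particular, we obtain a multimodal linear type theory with universes, identity types, and types that depend on linear variables, whose type-checking is decidable whenever $\M$ is.
The linear $\lambda$-calculus with $\multimap$ and $\&$ embeds in its purely linear case fully and faithfully.
\end{abstract}

\section{Introduction}

A \emph{substructural} type theory controls how hypotheses may be copied, dropped, or reordered, while a \emph{modal} one controls where they are visible.
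For simple types, both are instances of the ``LSR'' framework of~\cite{lsr}.
For dependent types, it is the modal half that has been carried over.
MTT~\cite{mtt} and FitchTT~\cite{fitchtt} restrict access to variables by adding formal \emph{locks} to the context; Gratzer~\cite{gratzer} proved normalization for MTT over any mode theory; and Shulman~\cite{matt} merged the two theories into MATT and widened their semantics.
The last question of~\cite[\S7]{matt} is whether locks can also account for substructurality, and whether such an account can be combined with modal dependent types.
We will answer both parts affirmatively, and extend Gratzer's theorem to the combined theory.

Linear and dependent types have been combined in several other ways.
One line of work lets types depend only on non-linear variables~\cite{llf,vakar,kpb,sw}, and another does not count occurrences in types as uses~\cite{qtt}.
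Aberl\'e~\cite{aberle} makes the dependent sum itself substructural.
Closest to us are the bunched theories of Sch\"opp--Stark~\cite{ss} and Riley~\cite{riley}, where a tensor product lives alongside the ordinary type formers.
Each is designed for one particular tensor product, and we know of no normalization theorem for either.

To explain the idea, consider first linear logic.
We equip a context with a finite set $X$ of \emph{regions}, thought of as a partition of the available resources.
Borrowing Riley's terms, we call $X$ a \emph{palette} and a subset $c\subseteq X$ a \emph{colour}.
There is a lock $\Gamma/\rr_c$ that keeps only the regions in $c$, and a lock $\Gamma/\uu$ that adds a region called $\new$.
The multiplicative rules then become modal rules:
\[
\frac{\Gamma/\rr_c\vdash a:A\quad \Gamma/\rr_{\neg c}\vdash b:B}{\Gamma\vdash a\otimes_c b:A\otimes B}
\qquad
\frac{\Gamma/\uu,\,x:^{\new}A\vdash b:B}{\Gamma\vdash\lambda x.b:A\multimap B}
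\qquad
\frac{\Gamma/\rr_c\vdash f:A\multimap B\quad \Gamma/\rr_{\neg c}\vdash a:A}{\Gamma\vdash f\cdot_c a:B}
\]
A variable can be used when its colour has become the whole palette.
No rule splits the context or deletes anything from it, so types remain free to mention its variables.

This is not an instance of MTT.
Eliminating a tensor binds a fresh colour, and the $\beta$-rule substitutes for that colour.
If palettes were modes, like the shape contexts of~\cite{transpension}, this substitution would be a modality, whereas it has to commute strictly with every type former.
We therefore replace the mode 2-category by a \emph{double} category, with locks in one direction and substitutions of palettes in the other.
Locks that take a judgmental argument appear in FitchTT, and explicit resource labels in~\cite{reed}.
The double categories we need are the strict, split case of the left-fibred double categories of~\cite{aberle}, who uses them for a different purpose and traces them to Myers and Capucci.

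Our results are as follows.
\begin{itemize}
\item Over every such mode theory, each term has exactly one normal form (Theorem~\ref{thm:norm}). Canonicity follows, and so does decidable type-checking for effective mode theories.
\item Each 2-category $\M$ and symmetric multicategory $\O$ determine a mode theory. It has a model in every $\M$-shaped diagram of multicategories over $\O$, and these multicategories embed in the model together with their internal homs (Theorems~\ref{thm:model} and~\ref{thm:embed}).
\item For linear logic, type-checking is decidable when $\M$ is (Theorem~\ref{thm:lin-dec}). The terms of the types built from $\multimap$ and $\&$ are exactly the linear $\lambda$-terms (Theorem~\ref{thm:cons}).
\end{itemize}
The normalization proof is by gluing, following~\cite{ak,coquand,gratzer}.
The additional work lies in finding renamings on which dependent locks act, and in determining when a variable can be unlocked.

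We do not recover all of LSR.
The shapes of contexts are governed by a multicategory, as in linear, ordered, and non-associative logic, and we do not treat weakening and contraction as 2-cells between them.
Also, our positive tensor product is a Day convolution, which satisfies more than the tensor of linear logic (Remark~\ref{rmk:tensor}).

We assume Grothendieck universes $\UU_0\in\UU_1\in\dots\in\UU_\omega$, and ``small'' means $\UU_0$-small.

\section{Type theory with dependent locks}\label{sec:tt}

\begin{definition}\label{def:mode}
A \textbf{dependent mode theory} is a small strict double category $\LL_1\rightrightarrows\B$ whose source functor is a split fibration, such that horizontal identities and composites of chosen cartesian squares are again chosen.
It is equipped with a class of \textbf{tangible} horizontal arrows, containing the identities and closed under composition and reindexing, and with formers as in Definition~\ref{def:formers}.
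\end{definition}

The objects of $\B$ are \textbf{palettes} and the horizontal arrows are \textbf{locks}.
A lock $\lambda$ at $\Psi$ has a target $\Psi/\lambda$, and we write composites diagrammatically as $\lambda\cdot\nu$.
For $f:\Phi\to\Psi$ in $\B$, the chosen square gives a lock $\lambda f$ at $\Phi$ and a map $f/\lambda:\Phi/\lambda f\to\Psi/\lambda$, with $1f=1$ and $(\lambda\cdot\nu)f=\lambda f\cdot\nu(f/\lambda)$.
A \textbf{key} $\kappa:\lambda'\to\lambda$ is a square whose source is an identity; its target is a map $\bar\kappa:\Psi/\lambda'\to\Psi/\lambda$.
The locks and keys at $\Psi$ form a category $\LL(\Psi)$.
Every square is uniquely a key followed by a chosen square.

\begin{definition}
A \textbf{context structure} is a functor $|{-}|:\C\to\B$ with a strictly unital and associative action $\C\times_\B\LL_1\to\C$ lying over the target functor.
\end{definition}

Thus we have contexts $\Gamma/\lambda$ with $\Gamma/\lambda/\nu=\Gamma/(\lambda\cdot\nu)$, substitutions $\gamma/\lambda:\Delta/\lambda|\gamma|\to\Gamma/\lambda$ for $\gamma:\Delta\to\Gamma$, and substitutions $\Gamma/\kappa:\Gamma/\lambda'\to\Gamma/\lambda$.
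We often write $\lambda$ for one of its reindexings.

There is a 2-category $\N$ whose objects are palettes.
A morphism $S\to T$ is a pair $(\lambda,f)$ with $f:S/\lambda\to T$, and $(\lambda,f)$ followed by $(\nu,g)$ is $(\lambda\cdot\nu f,\,g\circ(f/\nu))$.
A 2-cell $(\lambda',f')\to(\lambda,f)$ is a key $\kappa$ with $f\bar\kappa=f'$.
Let $\C{\downarrow}S$ be the category of pairs $(\Gamma,\,h:|\Gamma|\to S)$.
This is a 2-functor of $S\in\N$, where $(\lambda,f)$ sends $(\Gamma,h)$ to $(\Gamma/\lambda h,\,f\circ(h/\lambda))$.
So an adjunction in $\N$ induces an adjunction in every context structure.

A \textbf{token sort} is a map $\pi:T\to S$ in $\B$ with a right adjoint $\tau$ of $(1,\pi)$ in $\N$.
We write $\tau(\Gamma,h)=(\Gamma.\tau,\,t)$ and $\p:\Gamma.\tau\to\Gamma$ for the counit.
A \textbf{token} over $h$ is a lift of $h$ through $\pi$.
By adjunction, a substitution $\Delta\to\Gamma.\tau$ is a pair $\langle\gamma,s\rangle$ of $\gamma:\Delta\to\Gamma$ and a token $s$ over $h|\gamma|$.
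So the lock $\tau$ binds a token.

\begin{definition}\label{def:formers}
A \textbf{negative former} is an adjunction $k\dashv m$ in $\N$.
A \textbf{positive former} is a token sort $\pi:T\to S$ with a tangible lock $\ell$ at $T$ and a set of frames.
A \textbf{frame} consists of a token sort $\pi':T'\to S'$ with right adjoint $\tau'$, a tangible lock $\varrho$ at $S'$, and maps $g:S'/\varrho\to S$ and $g':T'/\varrho\pi'\to T$ with $\pi g'=g\circ(\pi'/\varrho)$, such that for every $h:\Phi\to S'$ the function
\[ s\mapsto s^\varrho:=g'\circ(s/\varrho) \]
is a bijection from the tokens over $h$ to the tokens over $h^\varrho:=g\circ(h/\varrho)$.
\end{definition}

\begin{definition}\label{def:model}
A \textbf{model} is a context structure $\C$ with presheaves $\Ty_i$ of types ($i\in\mathbb N$), presheaves $\Tm$ of terms over them, and the following structure, all stable under substitution.
We suppress the levels $i$; a compound type has the largest level of its constituents.
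\begin{enumerate}[label=(\arabic*)]
\item \emph{Empty contexts} $\diamond_\Psi$ over $\Psi$, such that $|{-}|$ is a bijection $\C(\Gamma,\diamond_\Psi)\cong\B(|\Gamma|,\Psi)$.
\item \emph{Variables.} For tangible $\ell$ and $A\in\Ty(\Gamma/\ell)$, a context $\Gamma\ext\ell A$, also written $\Gamma,x:^\ell A$, with $\p:\Gamma\ext\ell A\to\Gamma$ over an identity and $\q\in\Tm((\Gamma\ext\ell A)/\ell,A[\p/\ell])$.
These identify substitutions $\Delta\to\Gamma\ext\ell A$ with pairs $(\gamma,a)$ of $\gamma:\Delta\to\Gamma$ and $a\in\Tm(\Delta/\ell,A[\gamma/\ell])$.
We write $\gamma^+=(\gamma\p,\q)$ for the \emph{lift} of $\gamma$.
\item \emph{Functions.} For $B\in\Ty(\Gamma\ext\ell A)$, a type $\Pi_\ell(A,B)$, also written $(x:^\ell A)\to B$, with a bijection $\lam:\Tm(\Gamma\ext\ell A,B)\cong\Tm(\Gamma,\Pi_\ell(A,B))$.
We put $\app(f,a)=\lam^{-1}(f)[1,a]$.
\item \emph{Negative types.} For a negative former $k\dashv m$ and $A\in\Ty(m(\Gamma,h))$, a type $\forall_m(h,A)$ with a bijection $\shut:\Tm(m(\Gamma,h),A)\cong\Tm(\Gamma,\forall_m(h,A))$.
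For a term $n$ of such a type in $k(\Theta,t)$, we put $\open(t,n)=\shut^{-1}(n)[\eta]$, where $\eta:(\Theta,t)\to mk(\Theta,t)$ is the unit.
\item \emph{Positive types.} For a positive former $(\pi,\ell)$, a map $h:|\Gamma|\to S$, and $A\in\Ty(\Gamma.\tau/\ell t)$, a type $\exists(h,A)\in\Ty(\Gamma)$ with the introduction rule
\[ \frac{s\text{ a token over }h\qquad \Gamma/\ell s\vdash a:A[\langle1,s\rangle/\ell]}{\Gamma\vdash\con(s,a):\exists(h,A)}. \]
Given a frame, a map $h:|\Gamma|\to S'$, and $D=\exists(h^\varrho,A)\in\Ty(\Gamma/\varrho)$, put
\[ \Gamma^{\sharp}=(\Gamma.\tau')\ext{\varrho\cdot\ell t^\varrho}A[\langle\p/\varrho,t^\varrho\rangle/\ell],
\qquad j=(\p\p,\con(t^\varrho,\q)):\Gamma^\sharp\to\Gamma\ext\varrho D. \]
The elimination and computation rules are
\[ \frac{\Gamma\ext\varrho D\vdash C\ \mathsf{type}\quad \Gamma/\varrho\vdash d:D\quad \Gamma^\sharp\vdash b:C[j]}{\Gamma\vdash\elet(h,C,d,b):C[1,d]}
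\qquad \elet(h,C,\con(s^\varrho,a),b)=b[\langle1,s\rangle,a]. \]
\item \emph{Ordinary types.} $\Sigma$-types and a unit type with $\eta$-rules, intensional identity types, natural numbers, and universes $\U_i\in\Ty_{i+1}$ with bijections $\Tm(\Gamma,\U_i)\cong\Ty_i(\Gamma)$ that we leave implicit.
\end{enumerate}
\end{definition}

Models are the algebras of a generalized algebraic theory, whose sorts and operations are indexed by the data of $\LL$.
So there is an initial model $\T$, whose elements are derivable expressions modulo derivable equality~\cite{cartmell}.
This is our type theory.

\begin{example}
If $\B$ is discrete, $\LL$ is a 2-category $\M^{\mathsf{coop}}$.
Take all locks to be tangible and all token sorts to be trivial, with a positive former for each lock and a frame for each lock composable with it.
This gives MTT over $\M$, with a hierarchy of strict universes.
Negative formers then give the negative modalities of MATT; like them, our $\forall_m$ are dependent right adjoints~\cite{dra}.
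\end{example}

\section{Normalization}\label{sec:norm}

In this section $\LL$ is an arbitrary dependent mode theory.

\subsection{Renamings and normal forms}

A \textbf{word} is a formal expression generated by $\diamond_\Psi$, $\Delta/\lambda$, and $\Delta\ext\ell A$, where $A$ is a type of $\T$ in the context denoted by $\Delta/\ell$.
We impose only the equations $\Delta/1=\Delta$ and $\Delta/\lambda/\nu=\Delta/(\lambda\cdot\nu)$.
Every context of $\T$ is denoted by a word, and we use the same letter for both.

For a word $\Delta$ we define a presheaf $W_\Delta$ on $\LL(|\Delta|)$, whose value at $\lambda$ is the set of variables usable in $\Delta/\lambda$:
\[ W_{\diamond}(\lambda)=\emptyset,\qquad W_{\Delta/\nu}(\lambda)=W_\Delta(\nu\cdot\lambda),\qquad
W_{\Delta\ext\ell A}(\lambda)=W_\Delta(\lambda)\sqcup\LL(|\Delta|)(\lambda,\ell). \]
Each $v\in W_\Delta(\lambda)$ has a \emph{value} $\val v$, a term in $\Delta/\lambda$, given by $\val{\mathsf{inl}\,v}=\val v[\p/\lambda]$ and $\val{\mathsf{inr}\,\kappa}=\q[(\Delta\ext\ell A)/\kappa]$.
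Values are natural in keys, since the action is a functor.
We write $v_0=\mathsf{inr}\,1_\ell$.

A \emph{named substitution} $\Delta'\to\Delta$ between words is a substitution $\sigma$ together with maps $\varphi_\lambda:W_\Delta(\lambda)\to W_{\Delta'}(\lambda|\sigma|)$, natural in keys, such that $\val{\varphi_\lambda v}=\val v[\sigma/\lambda]$.
These compose.
For a square $z:\lambda'\to\lambda$ over $|\sigma|$ with key part $\kappa$, let $\varphi_z$ be $\varphi_\lambda$ followed by restriction along $\kappa$.
We let $z$ act on $(\sigma,\varphi)$ by its action on $\sigma$, with the map on $W_{\Delta/\lambda}(\nu)=W_\Delta(\lambda\cdot\nu)$ being $\varphi_{z\cdot z'}$, where $z'$ is the chosen square for $\nu$ over the target of $z$.
The interchange and associativity laws of $\LL$ make this a context structure.

The projection $\p$ is named by $\mathsf{inl}$.
The lift $\sigma^+$ is named by $\varphi$ on the old variables and by $\kappa\mapsto\kappa|\sigma|$ on the new one; the condition on values holds because keys commute with $\sigma^+$ and $\q[\sigma^+/\ell]=\q$.

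\begin{definition}
The category $\R$ of \textbf{renamings} is the least subcategory of named substitutions that contains all words and projections and is closed under lifts and the action.
\end{definition}

Thus $\R$ is a context structure, and $\R\to\T$ preserves the action.
In particular, the adjunctions of $\N$ hold in $\R$, so their units and counits and the substitutions $\langle r,s\rangle$ are renamings.
Each variable is the image of some $v_0$ under a composite of locked projections and a key.

For a word $\Delta$ and a type $A$, we define sets $\Ne(\Delta,A)$ and $\Nf(\Delta,A)$ of \textbf{neutral} and \textbf{normal forms} inductively, together with their values in $\Tm(\Delta,A)$:
\begin{align*}
n::={}& v\mid\app(n,u)\mid\open(t,n)\mid\elet(h,u,n,u)\mid\mathsf{fst}\,n\mid\mathsf{snd}\,n\mid\mathsf J(u,u,n)\mid\mathsf{rec}(u,u,u,n)\\
u::={}& \lam\,u\mid\shut\,u\mid\con(s,u)\mid(u,u)\mid\star\mid\mathsf{refl}\mid\mathsf{zero}\mid\mathsf{suc}\,u\mid\up(n)\mid\up(n,n)\\
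&\mid\Pi_\ell(u,u)\mid\forall_m(h,u)\mid\exists(h,u)\mid\Sigma(u,u)\mid1\mid\Id(u,u,u)\mid\mathsf N\mid\U_i.
\end{align*}
Here $v\in W_\Delta(1)$, and the arguments $u$ of $\elet$, $\mathsf J$, and $\mathsf{rec}$ are their motives and branches.
Each constructor has the typing rule of the corresponding operation, and keeps as labels all the parameters of that rule, including the types and terms of $\T$ that we have not displayed.
We allow $\up(n)$ when the type of $n$ is a positive type, an identity type, $\mathsf N$, or a universe.
We allow $\up(N,n)$ when $N$ is a neutral form of a universe and $n$ has type $\val N$.
Both have value $\val n$.

Renamings act on these forms by structural recursion, using $\varphi_1$ on variables and locked or lifted renamings on subterms.
For instance, $\open(t,n)[r]=\open(t|r|,n[kr])$.
This action is functorial and commutes with taking values.

\subsection{The glued model}

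A \textbf{glued context} $\bG$ is a context $\Gamma$ of $\T$, a $\UU_\omega$-small diagram $(D_i)$ in $\R$, and a cocone $\gamma_i:D_i\to\Gamma$ in $\T$.
Its presheaf of \emph{environments} is $\operatorname{colim}_i\R(-,D_i)$, which lies over $\T(-,\Gamma)$.
A morphism of glued contexts is a substitution together with a map of environments over it.
This defines a category $\G$.

Any presheaf over $\T(-,\Gamma)$ gives a glued context, indexed by its category of elements.
One-object diagrams give a functor $J:\R\to\G$, and an environment of $\bG$ at $\Delta$ is a morphism $J\Delta\to\bG$.
We keep the diagrams only in order to make the following action strict.

\begin{lemma}\label{lem:glue}
Setting $\bG/\lambda=(\Gamma/\lambda,\,D_i/\lambda,\,\gamma_i/\lambda)$ makes $\G$ a context structure, and $J$ and $\G\to\T$ preserve the action.
For any presheaf $F$ on $\R$, evaluation at the environments $x/\lambda$ identifies maps from the environments of $\bG/\lambda$ to $F$ with families of elements of $F(\Delta/\lambda|x|)$ natural in $x:J\Delta\to\bG$.
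\end{lemma}
\begin{proof}
If $x$ is the class of $r:\Delta\to D_i$, let $x/\lambda$ be the class of $r/\lambda$.
The assignment $(\Delta,\gamma:\Delta\to\Gamma)\mapsto F(\Delta/\lambda|\gamma|)$ is a presheaf over $\T(-,\Gamma)$.
By the universal properties of the two colimits, both sides of the asserted bijection are the compatible families of elements of the sets $F(D_i/\lambda)$.

Now let $\sigma$ be a morphism of $\G$, and $z:\lambda'\to\lambda$ a square over $|\sigma|$ with key part $\kappa$.
By the bijection, we may define their action to send $x/\lambda'$ to the restriction of $\sigma x/\lambda$ along $\Delta/\kappa|x|$.
The laws of an action hold on objects because they hold in $\R$ and $\T$.
They hold on morphisms because they can be tested on the elements $x/\lambda$, and $x/\lambda/\nu=x/(\lambda\cdot\nu)$.
The preservation claims are immediate.
\end{proof}

A \textbf{semantic type} $\bA$ of level $i$ at $\Delta$ consists of:
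\begin{itemize}
\item a type $A\in\Ty_i(\Delta)$ and a normal form $\nf(\bA)$ with value $A$;
\item a $\UU_i$-valued presheaf $\bA^\bullet$ on $\R/\Delta$, with a natural \emph{underlying term} map $\bA^\bullet(r)\to\Tm(\Delta',A[r])$ for $r:\Delta'\to\Delta$;
\item natural maps $\rfl:\Ne(\Delta',A[r])\to\bA^\bullet(r)$ and $\rfy:\bA^\bullet(r)\to\Nf(\Delta',A[r])$ over $\Tm(\Delta',A[r])$.
\end{itemize}
A \textbf{semantic term} of $\bA$ is an element of $\bA^\bullet(1)$.
Both notions form presheaves on $\R$.
A type or term of $\G$ over $\bG$ is one of $\T$ over $\Gamma$, together with a natural family of semantic ones lying over it, indexed by the environments.
Over $J\Delta$ this is just a semantic type or term.

\begin{lemma}\label{lem:gmodel}
$\G$ is a model, and $\G\to\T$ is a strict morphism of models.
\end{lemma}
\begin{proof}
The environments of $\diamond_\Psi$ are all of $\T(-,\diamond_\Psi)$.
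Those of $\bG\ext\ell\bA$ are pairs $(x,\ba)$, where $\ba$ is a semantic term of $\bA[x/\ell]$; Lemma~\ref{lem:glue} gives the universal property.
For a semantic type $\bA$ at $\Delta/\ell$ there is a morphism
\[ \e=(J\p,\rfl v_0):J(\Delta\ext\ell A)\to J\Delta\ext\ell\bA \]
over the identity, and $\e\circ J(r^+)=(Jr)^+\circ\e$ because $r^+$ fixes $v_0$.

It suffices to define each remaining operation in the contexts $J\Delta$, naturally in renamings and over the corresponding operation of $\T$.
Its value in a general context is obtained by substituting each environment into its arguments.
Operations so defined are stable under substitution, and an equation between them holds if it holds in each $J\Delta$.
Naturality will always follow from that of $\rfl$, $\rfy$, and $\e$.
Below, $r:\Delta'\to\Delta$ is a renaming.

\emph{Functions.}
Let $\Pi_\ell(\bA,\bB)^\bullet(r)$ be the set of terms $\bb$ of $\bB[r^+]$ in the glued context $J\Delta'\ext\ell\bA[r/\ell]$, with underlying term $\lam\,b$.
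Put
\[ \nf(\Pi_\ell(\bA,\bB))=\Pi_\ell(\nf\,\bA,\nf\,\bB[\e]),\qquad \rfy\bb=\lam(\rfy\bb[\e]). \]
Let $\rfl n$ be the term over $\lam^{-1}\val n$ whose value at $(r',\ba)$ is $\rfl\app(n[r'],\rfy\ba)$.
The bijection $\lam$ is currying of natural families.

\emph{Negative types.}
Put $\forall_m(h,\bA)^\bullet(r)=\bA^\bullet(mr)$, where $\ba$ has underlying term $\shut\,a$.
The normal form of the type is $\forall_m(h,\nf\,\bA)$, and
\[ \rfy\ba=\shut(\rfy\ba),\qquad \rfl n=\rfl\open(t,n[\epsilon]). \]
Here $t$ is the structure map of $m\Delta'$, and $\epsilon:km\Delta'\to\Delta'$ is the counit in $\R$.
The value of $\open(t,n[\epsilon])$ is $\shut^{-1}(\val n)[m\epsilon\circ\eta]=\shut^{-1}\val n$, as required.
The bijection $\shut$ is that of Lemma~\ref{lem:glue}.

\emph{Positive types.}
Here $\bA$ is a semantic type at $\Delta.\tau/\ell$.
Put
\[ \exists(h,\bA)^\bullet(r)=\Ne(\Delta',\exists(h,A)[r])\ \sqcup\coprod_{s\text{ over }h|r|}\bA^\bullet(\langle r,s\rangle/\ell), \]
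with underlying terms $\val n$ and $\con(s,a)$.
The normal form of the type is $\exists(h,\nf\,\bA)$.
The maps $\rfl$ and $\con$ are the two inclusions, and $\rfy n=\up(n)$, $\rfy(s,\ba)=\con(s,\rfy\ba)$.
Given a frame, each token in $\Delta/\varrho$ over $h^\varrho$ is $s^\varrho$ for a unique $s$, naturally in $\Delta$.
So we can define $\elet(h,\bC,\bd,\bb)$ by cases on $\bd$:
\[ (s^\varrho,\ba)\mapsto\bb[\langle1,s\rangle,\ba],\qquad
n\mapsto\rfl\elet(h,\nf\,\bC[\e],\,n,\,\rfy\bb[\e]). \]
The expression $\bb[\e]$ makes sense because $(J\Delta).\tau'=J(\Delta.\tau')$.
The first case has type $\bC[1,\bd]$, since $j\circ(\langle1,s\rangle,\ba)=(1,\con(s^\varrho,\ba))$.
It lies over the syntactic $\elet$ by the computation rule in $\T$, and it makes that rule hold in $\G$.

\emph{Ordinary types.}
These involve no locks and are treated as in~\cite{coquand,gratzer}.
The normal form of each type applies its former to the normal forms of its arguments.
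\begin{itemize}
\item $\Sigma(\bA,\bB)^\bullet$ consists of pairs of semantic terms, with $\rfl n=(\rfl\mathsf{fst}\,n,\rfl\mathsf{snd}\,n)$ and $\rfy$ componentwise. The presheaf $1^\bullet$ is terminal, with $\rfy$ constant at $\star$.
\item $\mathsf N^\bullet$ consists of the normal forms of $\mathsf N$, with $\rfl=\up$ and $\rfy$ the identity.
\item $\Id(\bA,\ba,\bb)^\bullet(r)$ consists of the neutral forms, together with one more element $\mathsf{refl}$ if $\ba[r]=\bb[r]$. The maps $\rfl$ and $\rfy$ are as for positive types.
\item $\U_i^\bullet(r)$ is the set of semantic types of level $i$ at $\Delta'$, and $\rfy=\nf$. The semantic type $\rfl N$ has normal form $\up(N)$, its terms are the neutral forms of $\val N$, its $\rfl$ is the identity, and its $\rfy$ is $\up(N,-)$.
\end{itemize}
The eliminators of $\mathsf N$ and $\Id$ follow their computation rules on constructors.
On a neutral form they apply $\rfl$ to the stuck eliminator, with the motive and branches reified along $\e$, just as $\elet$ does.
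\end{proof}

\subsection{The normalization theorem}

By initiality, $\G\to\T$ has a strict section $\sem{-}$.
We define environments $\ie_\Delta:J\Delta\to\sem\Delta$ over the identity by recursion on words.
For $\diamond_\Psi$ there is only one choice, and we put
\[ \ie_{\Delta/\lambda}=\ie_\Delta/\lambda,\qquad \ie_{\Delta\ext\ell A}=\ie_\Delta^+\circ\e. \]

\begin{lemma}\label{lem:nat}
For every renaming $r:\Delta'\to\Delta$ we have $\sem r\circ\ie_{\Delta'}=\ie_\Delta\circ Jr$.
\end{lemma}
\begin{proof}
The renamings with this property form a subcategory.
It is closed under the action, since the action on $\G$ is a functor and $J$ and $\sem-$ preserve it.
It contains the projections, since $\p\circ\ie_\Delta^+\circ\e=\ie_\Delta\circ J\p$.
It is closed under lifts, since
\[ \sem{r^+}\circ\ie_{\Delta'}^+\circ\e=(\ie_\Delta\circ Jr)^+\circ\e=\ie_\Delta^+\circ\e\circ J(r^+).\qedhere \]
\end{proof}

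\begin{theorem}\label{thm:norm}
Over any dependent mode theory, the value map $\Nf(\Delta,A)\to\Tm(\Delta,A)$ is a bijection for every word $\Delta$ and type $A$.
\end{theorem}
\begin{proof}
For a term $a$, write $\hat a=\sem a[\ie_\Delta]$.
Then $\rfy\hat a$ is a normal form with value $a$, so the value map is surjective.
For injectivity, we prove by simultaneous induction that
\[ \widehat{\val n}=\rfl n\qquad\text{and}\qquad\rfy\widehat{\val u}=u. \]
Since $\sem-$ is strict, each case is computed by the matching clause of Lemma~\ref{lem:gmodel}.

For $v_0$ the claim holds by the definition of $\e$.
Any other variable is $v_0[r]$, and Lemma~\ref{lem:nat} gives $\widehat{\val{v_0[r]}}=(\rfl v_0)[r]=\rfl(v_0[r])$.

For $\app(n,u)$ we evaluate $\rfl n$ at $(1,\widehat{\val u})$, obtaining $\rfl\app(n,\rfy\widehat{\val u})=\rfl\app(n,u)$.
For $\open(t,n)$, Lemma~\ref{lem:nat} lets us move $\ie_\Delta$ past $\eta$.
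The result is therefore the restriction along $\eta$ of $\rfl n$, regarded as a semantic term at $mk\Delta$.
By the definition of $\rfl$ at a negative type, this is
\[ \rfl\open(t,n[\epsilon\circ k\eta])=\rfl\open(t,n), \]
using the triangle identity in $\R$.

For $\elet(h,u_C,n,u_b)$, the scrutinee evaluates to $\rfl n$, so we are in the neutral case of $\elet$.
The motive and the branch are evaluated at $\ie_\Delta^+\circ\e$ and $\ie_{\Delta.\tau'}^+\circ\e$, which are the environments $\ie$ of their own words.
So they reify to $u_C$ and $u_b$ by induction.
The cases of $\mathsf J$ and $\mathsf{rec}$ are the same, and the projections are immediate.

For a normal form headed by a constructor or a type former, $\rfy$ reproduces that head and is applied to the arguments.
Each argument is evaluated at the environment $\ie$ of its own word, so the inductive hypothesis applies.
Finally, $\rfy\rfl n=\up(n)$ at each type where $\up(n)$ is allowed.
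For $\up(N,n)$ the semantic type is $\rfl N$ by induction, and there $\rfy\rfl n=\up(N,n)$.
\end{proof}

\begin{corollary}\label{cor:inj}
The type formers are injective and pairwise disjoint.
In a word without variables, every term of $\mathsf N$ is a numeral and every term of a positive type is of the form $\con(s,a)$.
\end{corollary}
\begin{proof}
By uniqueness, the normal form of a compound type is its former applied to the normal forms of its arguments.
A word without variables has no neutral forms.
\end{proof}

Call $\LL$ \textbf{effective} if the following hold.
Its palettes, palette maps, locks, formers, and frames are computably presented, with decidable equality and decidable tangibility.
Its keys are presented by a computable set of expressions with semidecidable equality, and equality is decidable for keys into tangible locks.
All its operations are computable.

A \emph{raw term} is a tree of term and type constructors with variables as leaves, each node being annotated with all the parameters of its rule.
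Every term is denoted by a raw term, by Theorem~\ref{thm:norm}.

\begin{corollary}\label{cor:dec}
If $\LL$ is effective, then equality of types and of terms is decidable, and it is decidable whether a raw term has a given type.
\end{corollary}
\begin{proof}
\emph{Erase} a form by deleting the labels that are types or terms of $\T$, keeping its levels, formers, frames, locks, palette maps, and variables.
Equality of erased forms is decidable.
We claim that two neutral forms in one word with the same erasure are equal and have the same type, and that two normal forms of one type with the same erasure are equal.
This follows by simultaneous induction.
In an elimination, the principal arguments have equal types by induction, and these determine the deleted labels by Corollary~\ref{cor:inj}.
In an introduction, the common type determines them.
In a type former, they are the values of the arguments.

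Derivability in $\T$ is semidecidable.
So we can compute the normal form of a term by searching for a well-typed form together with a derivation that its value is that term; the search ends by Theorem~\ref{thm:norm}.
To decide equality, compare erasures.
To check a raw term, check its subterms recursively in the words determined by the annotations, and at each node decide the equalities required by its rule.
\end{proof}

\section{Substructural mode theories}\label{sec:sub}

From now on $\M$ is a small strict 2-category, and $\O$ is a small symmetric multicategory whose objects we call \emph{sorts}.
Linear logic corresponds to the terminal multicategory and ordered logic to the operad for monoids.

\subsection{Presheaves on envelopes}

The \emph{envelope} $\Env V$ of a symmetric multicategory $V$ (see~\cite[\S2.2.4]{lurie}) has lists of objects as its objects.
A morphism $v\to w$ is a function $\phi$ from the positions of $v$ to those of $w$, with a multimorphism $v|_{\phi^{-1}(j)}\to w_j$ for each $j$.
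Here $w|_I$ is the sublist on a set $I$ of positions.
We write $\y$ for the Yoneda embedding.

For a presheaf $\Gamma$ on $\Env V$, define
\[ \Gamma^{\uparrow}(w)=\coprod_I\Gamma(w|_I), \]
where $I$ ranges over the sets of positions and restricts by inverse image.
Thus $\two:=1^\uparrow$ is the presheaf of sets of positions.
A \textbf{colour} of $\Gamma$ is a map $c:\Gamma\to\two$; the colours form a Boolean algebra.
The presheaf $\Gamma^\uparrow$ has the colour $\old(I,\gamma)=I$, with complement $\new$.

For a colour $c$, let $\Gamma/c$ be the colimit of the $\y(w|_{c(\gamma)})$ over all $\gamma\in\Gamma(w)$.
It carries a universal natural family of elements $\gamma|_c\in(\Gamma/c)(w|_{c(\gamma)})$.
Hence
\begin{equation}\label{eq:adj}
\mathrm{Hom}(\Gamma/c,\Delta)\cong\mathrm{Hom}_{/\two}\big((\Gamma,c),(\Delta^\uparrow,\old)\big),
\qquad \y(w)/c\cong\y(w|_c).
\end{equation}
The colours $d\subseteq c$ of $\Gamma$ correspond bijectively to the colours $d/c$ of $\Gamma/c$, where $(d/c)(\gamma|_c)=d(\gamma)$.

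A \textbf{diagram} is a strict 2-functor $V$ from $\M^{\mathsf{coop}}$ to the 2-category of small multicategories over $\O$.
Let $\E_p$ be the category of presheaves on $\Env V_p$.
For $\mu:p\to q$, let $\Gamma\mapsto\Gamma/\mu$ be left Kan extension $\E_q\to\E_p$ along $\Env V^\mu$, with generating elements $\mu\gamma$.

Choose a small full subcategory $\P$ of presheaves on $\Env\O$ that contains $1$ and the representables, and is closed under chosen pullbacks and the operations $\Psi/c$ and $\Psi^\uparrow$.
Our category of palettes is $\B=\operatorname{ob}\M\times\P$; we usually omit the first component.
A palette $\Psi$ restricts to a presheaf $\hat\Psi\in\E_p$.
This commutes with pullbacks and $(-)^\uparrow$, and there are canonical maps $\hat\Psi/c\to\widehat{\Psi/c}$ and $\hat\Psi/\mu\to\hat\Psi$.
A \emph{presheaf context} over $\Psi$ is a map $\Gamma\to\hat\Psi$.

\subsection{Locks and keys}

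A lock at $\Psi$ is a composable string of the following letters, and composition is concatenation.
\[
\begin{array}{llll}
\text{letter}&\text{data}&\text{target palette}&\text{action on }\Gamma\to\hat\Psi\\\hline
\rr_c&c:\Psi\to\two&\Psi/c&\Gamma/c\\
\uu&&\Psi^\uparrow&\Gamma^\uparrow\\
\tk_{\pi,h}&\pi:T\to S,\ h:\Psi\to S&\Psi\times_ST&\Gamma\times_{\hat S}\hat T\\
\mu&\mu:p\to q\text{ in }\M&\Psi\text{, moved from $q$ to $p$}&\Gamma/\mu
\end{array}
\]
Letters are reindexed by precomposing $c$ and $h$.
Strings are reindexed by the rule $(\lambda\cdot\nu)f=\lambda f\cdot\nu(f/\lambda)$, where $f/\lambda$ comes from the functoriality of the third column.
Each lock acts on presheaf contexts by a colimit-preserving functor.
The \emph{tangible} locks are the strings of letters $\rr_c$ and $\mu$.
We write $\und\lambda$ for the string of the $\M$-letters of $\lambda$, and also for its composite in $\M$.

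The \emph{basic keys}, and the natural transformations they denote, are the following.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item The unit $1\to\rr_c\cdot\uu$ and counit $\uu\cdot\rr_\old\to1$ of~\eqref{eq:adj}, given by $\gamma\mapsto(c(\gamma),\gamma|_c)$ and $(I,\gamma)|_\old\mapsto\gamma$.
\item The section $1\to\tk_{\pi,\pi s}$ determined by $s:\Psi\to T$, and the projection $\tk_{\pi,h}\to1$.
\item Keys in both directions $\rr_c\cdot\rr_{d/c}\rightleftarrows\rr_d$ for $d\subseteq c$, and $\rr_\top\rightleftarrows1$, and $\rr_c\cdot\mu\rightleftarrows\mu\cdot\rr_c$.
These denote isomorphisms, since in each case the two functors preserve colimits and agree on representables.
\item For possibly empty strings $\lambda',\lambda$ of $\M$-letters, a key $\lambda'\to\lambda$ for each 2-cell $\und\lambda\Rightarrow\und{\lambda'}$, acting through $V$.
\end{enumerate}
The same formulas, applied to the palette itself, define the map $\bar\kappa$ (an identity for (K4)), and each transformation lies over $\bar\kappa$.
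The basic keys are closed under reindexing.

A \emph{key expression} is a formal composite of whiskered basic keys $\nu\cdot\kappa\cdot\nu':\nu\cdot\lambda'\cdot\nu'\bar\kappa\to\nu\cdot\lambda\cdot\nu'$.
Every key expression $\kappa:\lambda'\to\lambda$ has a map $\bar\kappa$, a natural transformation in each diagram, and a 2-cell $\und\kappa:\und\lambda\Rightarrow\und{\lambda'}$.
The last is obtained by treating (K1)--(K3) as identities.

To determine the keys into a tangible lock, we follow a colour $d$ of $\Psi$ along a lock $\lambda$.
The result $d^\lambda$ is a colour of $\Psi/\lambda$, or is undefined.
It is computed letter by letter:
\[ d^{\rr_c}=d/c\ \text{ if }d\subseteq c,\qquad d^{\uu}(I,\psi)=d(\psi),\qquad d^{\tk}(\psi,z)=d(\psi),\qquad d^\mu=d. \]
If $d^\lambda$ is defined, it remains so after reindexing and commutes with it.
For tangible $\ell$ there is a unique colour $\col(\ell)$ with $\col(\ell)^\ell=\top$.

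When $d^\lambda$ is defined, there is a key expression
\[ \theta_{\lambda,d}:\lambda\cdot\rr_{d^\lambda}\to\rr_d\cdot\und\lambda. \]
For the letters $\rr_c$ and $\mu$ it is (K3).
For $\tk$ it is the whiskered projection.
For $\uu$ it is the composite $\uu\cdot\rr_{d^\uu}\to\uu\cdot\rr_\old\cdot\rr_{d^\uu/\old}\to\rr_d$ of (K3) and the counit.
In these four cases it sends the generating element coming from $\gamma$ to $\gamma|_d$, or to $\mu(\gamma|_d)$.
For strings we put
\begin{equation}\label{eq:theta}
\theta_{\lambda\cdot\nu,d}=(\theta_{\lambda,d}\cdot\und\nu)\circ(\lambda\cdot\theta_{\nu,d^\lambda}).
\end{equation}
If $\lambda$ is tangible, $\theta_{\lambda,d}$ is built from (K3) alone, so it has a reverse expression and denotes an isomorphism.

\begin{lemma}\label{lem:track}
Let $\kappa:\lambda'\to\lambda$ be a key expression, and suppose $d^\lambda$ is defined.
Then $d^{\lambda'}$ is defined and equals $d^\lambda\bar\kappa$, and in every diagram
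\[ \theta_{\lambda,d}\circ(\kappa\cdot\rr_{d^\lambda})=(\rr_d\cdot\und\kappa)\circ\theta_{\lambda',d}. \]
\end{lemma}
\begin{proof}
The property is preserved by composition.
By~\eqref{eq:theta}, it is preserved by whiskering on the left because $\und\kappa$ acts naturally.
It is preserved by whiskering on the right because $\theta$ is natural and $d^\nu$ commutes with reindexing.
So it remains to check the basic keys.

For the unit in (K1), $d^\lambda$ is defined just when $d\subseteq c$, and its value at $(c(\psi),\psi|_c)$ is $d(\psi)$.
Both sides of the equation send $\gamma|_d$ to $\gamma|_d$.
For the counit, $d^\uu\subseteq\old$ always holds and $d^\uu/\old=d\bar\kappa$, and both sides send the element coming from $(I,\gamma)$ to $\gamma|_d$.
For (K2), $d^\tk$ is the pullback of $d$ along the projection, and both sides send the element coming from $\gamma$, or from $(\gamma,z)$, to $\gamma|_d$.

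For (K3) and (K4) both locks are tangible and have the same colour, so $d^\lambda$ and $d^{\lambda'}$ are defined together and correspond.
It suffices to test the equation on a representable $\y(w)$.
There both sides are the identity of a representable in case (K3), and the component at $w|_d$ of the given 2-cell in case (K4).
\end{proof}

\begin{definition}\label{def:LMO}
The keys of $\LL(\M,\O)$ are the key expressions modulo the least congruence, closed under whiskering and reindexing, that contains:
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item the interchange law for whiskering, and the triangle identities for (K1) and (K2);
\item $\kappa_1=\kappa_2$, whenever these are parallel, their codomain is tangible, and $\und{\kappa_1}=\und{\kappa_2}$.
\end{enumerate}
A square is a palette map $f$ with a key $\lambda'\to\lambda f$.
\end{definition}

\begin{lemma}\label{lem:keys}
Congruent expressions have the same $\und\kappa$, the same $\bar\kappa$, and the same denotation in every diagram.
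If $\ell$ is tangible, there is no key $\lambda\to\ell$ unless $\col(\ell)^\lambda=\top$.
In that case $\kappa\mapsto\und\kappa$ is a bijection from the keys $\lambda\to\ell$ to the 2-cells $\und\ell\Rightarrow\und\lambda$.
\end{lemma}
\begin{proof}
All the relations preserve $\und\kappa$.
The relations (R1) hold in any diagram, since keys denote natural transformations and (K1) and (K2) come from adjunctions.
For (R2), apply Lemma~\ref{lem:track} with $d=\col(\ell)$.
Since $\theta_{\ell,d}$ is invertible and $\rr_\top\cong1$, the denotation of $\kappa$ is determined by $\und\kappa$.
The claim for $\bar\kappa$ follows by taking the diagram constant at $\O$.

The same lemma shows that a key $\lambda\to\ell$ forces $d^\lambda=\top$.
Injectivity of $\kappa\mapsto\und\kappa$ is (R2).
A 2-cell $\alpha$ is attained by the composite
\[ \lambda\to\lambda\cdot\rr_\top\xrightarrow{\theta}\rr_d\cdot\und\lambda\xrightarrow{\alpha}\rr_d\cdot\und\ell\to\ell\cdot\rr_\top\to\ell.\qedhere \]
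\end{proof}

Thus the target functor is well defined, and whiskering defines a horizontal composition of squares, which is functorial by (R1).
So we have a double category as in Definition~\ref{def:mode}.
Its variable rule is that of MTT with one extra premise: the colour of the variable, followed to the point of use, must be $\top$.

It remains to give the formers.
By (K1), $\uu:1\to\two$ is right adjoint in $\N$ to $\rr_{1_\two}:\two\to1$.
By (K2), each $\pi:T\to S$ in $\P$ is a token sort, with right adjoint $\tau_\pi$ given by $\tk_{\pi,1}$; if $\pi$ is an identity we use the identity adjunction instead.
We take these adjunctions as the negative formers.

The positive formers are all pairs $(\pi,\ell)$ with $\ell$ tangible.
At a mode $p$, such a former has a frame for each $\mu:p\to q$, with $\pi'=\pi^\uparrow$, with $\varrho=\rr_\old\cdot\mu$, and with $g,g'$ the counits of~\eqref{eq:adj}.
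The bijection required of a frame is that adjunction.
It also shows that any $\rr_c\cdot\mu$ can frame any elimination.

When $\pi$ is an identity we write $\md\ell A$ for the positive type.
This includes the modalities $\md\mu A$ of MTT and the colour modalities $\md{\rr_c}A$.
Theorem~\ref{thm:norm} now applies to $\LL(\M,\O)$.

\section{Models in diagrams of multicategories}\label{sec:models}

\begin{theorem}\label{thm:model}
For every diagram $V$, the presheaf contexts form a model over $\LL(\M,\O)$, in which the types of level $i$ over $\Gamma$ are the $\UU_i$-valued presheaves on its category of elements.
\end{theorem}
\begin{proof}
We take presheaf contexts to be $\UU_\omega$-valued, and a morphism to be a palette map together with a presheaf map over it.
Locks act strictly because they are strings, and keys act by Lemma~\ref{lem:keys}.
The empty context is $\hat\Psi$.
Types and terms depend only on the presheaf $\Gamma$.
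They carry the usual structure of a presheaf model~\cite{hofmann}, with the universes of~\cite{hs}.

For any lock $\lambda$ and $A\in\Ty(\Gamma/\lambda)$, define a type over $\Gamma$ by
\[ (R_\lambda A)(w,\gamma)=\Tm(\y(w)/\lambda,\,A[\gamma/\lambda]), \]
where $\y(w)$ lies over the palette of $\Gamma$ by means of $\gamma$.
It has the same level as $A$, since $\y(w)/\lambda$ is small.
It is strictly stable under substitution, since a letter depends only on the composite of its parameter with the structure map.
Because $\Gamma/\lambda$ is the colimit of the $\y(w)/\lambda$, we have a natural bijection $\Tm(\Gamma,R_\lambda A)\cong\Tm(\Gamma/\lambda,A)$.

We interpret $\Gamma\ext\ell A$ as the ordinary extension by $R_\ell A$, and $\Pi_\ell(A,B)$ as $\Pi(R_\ell A,B)$.
We interpret $\forall_m(h,A)$ as $R_\lambda A$, where $\lambda$ is the lock of $m$ reindexed along $h$.
Finally, we put
\[ \exists(h,A)(w,\gamma)=\coprod_{s\in\hat T(w)\text{ over }h\gamma}(R_\ell A)(w,(\gamma,s)), \]
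with $\con$ given by pairing.

For elimination, consider the presheaf map underlying $j$ on the fibres over $(w,\gamma)$.
An element of its domain is a lift $s:\y(w)\to\hat T^\uparrow$ together with a term of $A$ in $\y(w)/\varrho/\ell$.
An element of its codomain is a lift $\y(w)/\varrho\to\hat T$ together with such a term.
These lifts correspond by~\eqref{eq:adj} and the fact that $\hat T$ restricts to $\hat T$ along $V^\mu$.
So this map is invertible, and we define $\elet$ by substituting along its inverse.
This is stable under substitution and satisfies the computation rule.
\end{proof}

We now identify the substructural connectives.
Let $o:(a_1,\dots,a_n)\to b$ be an operation of $\O$, giving $\pi_o:\y(\vec a)\to\y(b)$.
The palette $\y(\vec a)$ has a colour $c_i$ for each position, with $\y(\vec a)/c_i\cong\y(a_i)$.
When $n\ge1$, the colour $c_1$ also gives a map $\pi_1:\y(\vec a)\to\y(a_1)^\uparrow$.
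For types $A_i$ over $\diamond_{\y(a_i)}$ and $B$ over $\diamond_{\y(b)}$, we define types over $\diamond_{\y(b)}$ and $\diamond_{\y(a_1)}$ respectively:
\begin{align*}
F_o(A_1,\dots,A_n)&=\exists_{\pi_o}\big(\md{\rr_{c_1}}{A_1}\times\dots\times\md{\rr_{c_n}}{A_n}\big),\\
U_o(A_2,\dots,A_n\mid B)&=\forall_\uu\forall_{\tau_{\pi_1}}\big((x_2:^{\rr_{c_2}}A_2)\to\dots\to(x_n:^{\rr_{c_n}}A_n)\to B\big).
\end{align*}
Here $\exists_{\pi_o}$ is the positive former $(\pi_o,1)$, and we omit the evident substitutions.
These correspond to the $F$- and $U$-types of LSR.

An object $A$ of $V_p$ over the sort $a$ gives a type $\y A$ over $\diamond_{\y(a)}$.
Its value at $(w,\phi)$ is the set of multimorphisms $w\to A$ lying over the operation $\phi$.

\begin{theorem}\label{thm:embed}
In the model of Theorem~\ref{thm:model}, the terms of $F_o(\y A_1,\dots,\y A_n)\to\y B$ over $\diamond_{\y(b)}$ are the multimorphisms $(A_1,\dots,A_n)\to B$ of $V_p$ over $o$.
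The value of $U_o(\y A_2,\dots,\y A_n\mid\y B)$ at $(w,\phi)$ is the set of multimorphisms $(w,A_2,\dots,A_n)\to B$ over $o\circ_1\phi$.
In particular, $\y$ preserves all the internal homs that exist in $V_p$.
\end{theorem}
\begin{proof}
By~\eqref{eq:adj}, the value of $\md{\rr_c}A$ at a list $v$ is that of $A$ at $v|_c$.
So an element of the total presheaf of $F_o(\y\vec A)$ at $v$ is a partition of $v$ into $n$ blocks, with a multimorphism from the $i$th block to $A_i$ for each $i$.
That presheaf is therefore $\y(A_1,\dots,A_n)$, and the first claim is the Yoneda lemma.

For the second, apply the two locks to $\y(w)$ and extend by $x_2,\dots,x_n$.
An element of the result at $v$ is a partition of $v$ into $n$ blocks, with a morphism from the first block to $w$ and multimorphisms from the others to $A_2,\dots,A_n$.
This is the representable $\y(w,A_2,\dots,A_n)$, lying over $\y(b)$ by $o\circ_1\phi$, and the Yoneda lemma applies again.
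An internal hom is by definition an object representing this presheaf.
\end{proof}

For example, any strict $\M^{\mathsf{coop}}$-shaped diagram of small symmetric monoidal categories and lax symmetric monoidal functors gives a model with $\O$ terminal.
No limits are required of the categories, and no exactness of the functors.

\section{Dependent linear type theory}\label{sec:linear}

Let $\O$ be terminal, so that $\Env\O$ is the category of finite sets.
The representables are closed under all our operations: $1=\y(1)$, $\y(X)/c\cong\y(c)$, $\y(X)^\uparrow\cong\y(X+1)$, and $\y$ preserves pullbacks.
So we may take $\P$ to be a skeleton of the finite sets, and a colour is a subset.
Following a colour along a lock is now a finite computation.
It is unchanged by $\uu$ and $\mu$, is replaced by its inverse image under $\tk$, and survives $\rr_c$ just when it is contained in $c$.

We recover the connectives of the introduction as
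\[ (x:A)\multimap B=\forall_\uu\big((x:^{\rr_\new}A)\to B\big),\qquad
A\otimes B=\exists_{2\to1}\big(\md{\rr_c}A\times\md{\rr_{\neg c}}B\big),\qquad
I=\exists_{\emptyset\to1}1, \]
where $c$ is the bound token.
Linear application is $f\cdot_ca=\app(\open(c,f),a)$.
The elimination rule of $\otimes$ allows an arbitrary motive, and the codomain of $\multimap$ can mention its argument.
For instance, given $f,g:A\multimap B$ with $A$ and $B$ closed, we can form the type
\[ (x:A)\multimap\Id_B(f\cdot_\old x,\ g\cdot_\old x). \]

\begin{theorem}\label{thm:lin-dec}
Suppose $\M$ is computably presented, with decidable equality of objects, morphisms, and 2-cells.
Then conversion and type-checking are decidable for the linear type theory over $\M$.
\end{theorem}
\begin{proof}
Palettes and their maps are finite objects, locks are strings of them and of morphisms of $\M$, and all the operations on them are computable, as are $\bar\kappa$ and $\und\kappa$.
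The congruence of Definition~\ref{def:LMO} is generated by a decidable set of relations, so it is semidecidable.
By Lemma~\ref{lem:keys}, two parallel keys into a tangible lock are equal just when their 2-cells are.
So the mode theory is effective, and Corollary~\ref{cor:dec} applies.
\end{proof}

Finally, we check that the theory really is linear.
Let $\M$ be trivial, and consider the simple types $A::=\alpha\mid A\multimap A\mid A\mathbin\&A$ on finitely many atoms.
Let $\Xi$ be the word over the empty palette that declares a variable $\alpha:\forall_\uu\U_0$ for each atom.
In any word extending $\Xi$, the colour of $\alpha$ is $\emptyset$, so we can define types
\[ \alpha^\circ=\open(\emptyset,\alpha),\qquad (A\multimap B)^\circ=(x:A^\circ)\multimap B^\circ,\qquad (A\mathbin\&B)^\circ=A^\circ\times B^\circ. \]
They are preserved by projections and keys.
Translate a linear context $X$ by $(\cdot)^\circ=\Xi$ and $(X,x:A)^\circ=X^\circ/\uu\ext{\rr_\new}A^\circ$.

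\begin{theorem}\label{thm:cons}
The terms of type $B^\circ$ in $X^\circ$ are in bijection with the $\beta$-normal $\eta$-long linear $\lambda$-terms $X\vdash b:B$.
In particular, $B^\circ$ is inhabited in $X^\circ$ if and only if $X\vdash B$ is provable in intuitionistic linear logic.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:norm} it suffices to describe the normal forms.
In any word whose variables are those of $\Xi$ or have translated types, induction and Corollary~\ref{cor:inj} show that the type of a neutral form is $\forall_\uu\U_0$, $\U_0$, some $A^\circ$, or some $(x:^{\rr_c}A^\circ)\to B^\circ$.
So $\elet$, $\mathsf J$, and $\mathsf{rec}$ cannot occur, and a neutral form of type $A^\circ$ is not headed by an atom.

Now let $\Delta$ be obtained from $\Xi$ by steps of the forms $/\uu\ext{\rr_\new}A^\circ$ and $/\rr_c$.
Each step of the first kind adds one region, which we name after the variable it declares.
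So the palette of $\Delta$ is a set $Y$ of variables, and the colour of $x$ is $\{x\}$ if $x\in Y$ and undefined otherwise.
By Lemma~\ref{lem:keys}, $x$ is usable if and only if $Y=\{x\}$, and then in exactly one way.
The forms of translated type in $\Delta$ are therefore generated by the following clauses.
\begin{itemize}
\item A normal form of $(A\multimap B)^\circ$ is $\shut(\lam\,u)$, with $u$ a normal form of $B^\circ$ over $Y\sqcup\{x\}$.
\item A normal form of $(A\mathbin\&B)^\circ$ is a pair of normal forms over $Y$.
\item A normal form of $\alpha^\circ$ is a neutral form of that type.
\item A neutral form is the variable $x$ if $Y=\{x\}$, or a projection of a neutral form over $Y$, or $n\cdot_cu$ with $n$ neutral over $c\subseteq Y$ and $u$ normal over $Y\setminus c$.
\end{itemize}
These are the typing rules for $\beta$-normal $\eta$-long linear terms in the context $Y$.
The annotation $c$ adds no information, since it is the set of free variables of $n$.
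The last statement follows from cut elimination for linear logic.
\end{proof}

\begin{remark}\label{rmk:tensor}
Theorem~\ref{thm:cons} does not extend to our $\otimes$ and $I$.
Eliminating $I$ makes the palette empty, after which every surviving variable is usable.
So $(\alpha\multimap I)\otimes\alpha\to\alpha$ is inhabited, although linear logic does not prove it.
Semantically, $\otimes$ is Day convolution on $\Env V_p$, and $\y$ need not preserve a tensor product of $V_p$.
By Theorem~\ref{thm:embed}, such a tensor product does keep its universal property with respect to the types $\y B$, so it can be postulated with elimination restricted to those types.
\end{remark}

\section{Conclusion and future work}

Once locks may depend on tokens bound in the context, the splitting of resources becomes a modal operation.
One normalization theorem then covers modal and substructural dependent types together, and the substructural instances have models over arbitrary multicategories.
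Several questions remain.
\begin{enumerate}
\item Can affine tensor products be treated? In our models $\otimes$ preserves pullbacks in both variables jointly. A tensor product with this property whose unit is terminal is the cartesian product, so tokens alone will not suffice.
\item Is there a coarser notion of token for which Theorem~\ref{thm:cons} extends to $\otimes$ and $I$?
\item For which $\O$ can the palettes be chosen effectively? For ordered logic, finite augmented simplicial sets are a natural candidate.
\item Does the theory with univalence have models over $\infty$-operads, and how is it related to the theory of~\cite{riley}?
\end{enumerate}

\end{document}
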